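\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\Kbar}{\overline K}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\hhat}{\widehat h}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Split rational maps: an elementary proof]{An elementary proof of the Dynamical Manin-Mumford and Bogomolov theorems for split rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghioca, Nguyen and Ye on curves in $\bP^1\times\bP^1$ containing infinitely many preperiodic points, or points of small height, for a pair of rational functions. The product formula, applied to two determinants, replaces both the arithmetic equidistribution theorem and the specialization from $\C$ to $\Qbar$. A direct study of one Poincar\'e function replaces Levin's theorem on symmetries of Julia sets. Only textbook results are assumed.
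\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the main theorem of Ghioca, Nguyen and Ye \cite[Theorem~1.1]{GNY}, in its full generality. In particular, the two maps may have different degrees, and the Manin-Mumford statement is proved over $\C$.

Let $T_d$ be the Chebyshev polynomial, defined by $T_d(z+z^{-1})=z^d+z^{-d}$. A rational function $f$ is a \emph{Latt\`es map} if $f\circ\Theta=\Theta\circ A$ for an affine self-map $A$ of a torus $\C/\Lambda$ and a non-constant holomorphic map $\Theta:\C/\Lambda\to\bP^1$. A rational function of degree $d\ge2$ is \emph{exceptional} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or $\pm T_d$. A curve is \emph{preperiodic} under a map $\Phi$ if it has only finitely many images under the iterates of $\Phi$.

\begin{theorem}[Ghioca--Nguyen--Ye]\label{main}
Let $f_1,f_2\in\C(z)$ have degrees $d_1,d_2\ge2$, and suppose that they are not both exceptional. Let $C\subset\bP^1\times\bP^1$ be an irreducible complex curve which dominates both factors. The following are equivalent:
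\begin{enumerate}
\item[(a)] for infinitely many $(x_1,x_2)\in C$, each $x_i$ is preperiodic for $f_i$;
\item[(b)] there are integers $\ell_1,\ell_2\ge1$ with $d_1^{\ell_1}=d_2^{\ell_2}$ such that $C$ is preperiodic under $(f_1^{\ell_1},f_2^{\ell_2})$.
\end{enumerate}
When $f_1$, $f_2$ and $C$ are defined over $\Qbar$, these are also equivalent to:
\begin{enumerate}
\item[(c)] the sum of canonical heights $\hhat_{f_1}(x_1)+\hhat_{f_2}(x_2)$ tends to $0$ along an infinite sequence of distinct points $(x_1,x_2)\in C(\Qbar)$.
\end{enumerate}
\end{theorem}

The theorem was motivated by conjectures of Zhang \cite{Zhang}. The proof in \cite{GNY} first shows that $f_1$ and $f_2$ induce the same measure on $C$, and then deduces that $C$ is preperiodic. It relies on four substantial results: the equidistribution theorem for adelic metrized line bundles \cite{CL,Yuan}; a specialization theorem of Yuan and Zhang (see \cite[Section~6]{GNY}); a theorem of Mimar \cite{Mimar}, which supplies a well-placed preperiodic point on $C$; and Levin's theorem on symmetries of Julia sets \cite{Levin}.

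The second step has since been extended by Dujardin, Favre and Gauthier \cite{DFG}, Mavraki and Schmidt \cite{MS}, and Ji and Xie \cite{JX}. The last two papers make Mimar's theorem unnecessary. Levin's theorem remains the basic tool, and the streamlined version of his argument in \cite[Section~3]{JX} uses in turn the rigidity theorems of Zdunik \cite{Zdunik} and of Eremenko and van Strien \cite{EvS}. Later treatments of the first step \cite{MS,MSW} still rest on the theory of adelic line bundles.

We keep the two steps, but use none of these results. For the first step, we map $C$ to $\bP^{N-1}$ by explicit monomials in $x_1$, $x_2$ and $f_i^k(x_i)$, and choose $N$ small points with linearly independent images. By the product formula, the determinant of the images is not too small in some complex embedding. Jensen's formula then shows that the points are distributed according to the measure induced by $f_i$. The same points serve for $i=1$ and $i=2$, so the two measures agree. The argument is the same over every finitely generated field, and no specialization is needed.

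For the second step, we pull the invariant measure back to $\C$ by a Poincar\'e function. Symmetries accumulating at the identity produce translations which preserve this measure. The main observation is that one such translation forces \emph{every} symmetry defined near the origin to be affine (Lemma~\ref{affine}). The Poincar\'e function is then periodic, and the map is exceptional. We never need to know which maps have smooth Julia sets or absolutely continuous invariant measures.

\begin{remark}
Several ideas are borrowed. Determinants of functions built from iterates were used by Baker \cite{Baker} on $\bP^1$. Looper \cite{Looper} used them on invariant varieties and related them, through the product formula, to Fekete configurations. Lemma~\ref{fekete} is a one-dimensional variant, with a direct proof, of the equidistribution of such configurations \cite{BBW}. The heights of Subsection~\ref{heights} are a special case of Moriwaki's \cite{Moriwaki}. Theorem~\ref{rigidity} is a known statement \cite{MS,JX}, and its deduction from Proposition~\ref{isolated} follows the renormalization method of \cite{Levin,LP,GNY,JX}. Proposition~\ref{isolated} is the case of Levin's theorem that we need. Within its proof, the statement of Lemma~\ref{fixed} and the rescaling in Lemma~\ref{zoom} go back to Levin, and Lemma~\ref{ritt} is essentially Ritt's classification of periodic Poincar\'e functions \cite{Ritt}. We prove all of these statements below.
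\end{remark}

Section~\ref{dynamics} recalls the facts from complex dynamics that we use. Section~\ref{equi} introduces heights and the lemma on determinants, and Section~\ref{equal} derives from them the equality of the two measures. Section~\ref{preperiodic} shows that this equality makes $C$ preperiodic, and Section~\ref{conclusion} completes the proof of Theorem~\ref{main}.

\section{Dynamics on the projective line}\label{dynamics}

Throughout this section, $f\in\C(z)$ has degree $d\ge2$.

\subsection{The Julia set and Poincar\'e functions}\label{julia}

We use the following facts from \cite{Milnor}. The Julia set $J_f$ is nonempty and perfect, and it is also the Julia set of every iterate of $f$. Repelling periodic points are dense in $J_f$. The forward images of any open set meeting $J_f$ cover $J_f$.

Call a repelling periodic point \emph{free} if it is not in the forward orbit of a critical point. Each critical orbit contains at most one cycle, so free points are dense in $J_f$. Let $p$ be a free point of period $r$ and multiplier $\lambda$. The Koenigs linearization at $p$ extends to the \emph{Poincar\'e function} $L:\C\to\bP^1$, which is holomorphic, is injective near $0$, and satisfies
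\begin{equation}\label{poincare}
L(0)=p,\qquad L(\lambda z)=f^r(L(z)).
\end{equation}
The identity $L(z)=f^{rn}(L(\lambda^{-n}z))$ shows that $L$ is unramified over the cycle of $p$ and that $L(\C)\supset J_f$. Moreover, $L^{-1}(p)\neq\{0\}$. Indeed, $f^{-r}(p)$ contains a point $L(z)\neq p$, and then $L(\lambda z)=p$.

We also use the Leau--Fatou flower theorem \cite[\S10]{Milnor}. If a germ $\varphi(z)=z+O(z^2)$ is not the identity, then $0$ has arbitrarily small punctured neighbourhoods which are finite unions of \emph{petals}. A petal is an open set which one of $\varphi$, $\varphi^{-1}$ maps into itself, with iterates tending to $0$ locally uniformly.

\subsection{The invariant measure}\label{measure}

For this material, see \cite{Sibony}. Let $F:\C^2\to\C^2$ be a homogeneous lift of $f$. The function $G_f=\lim d^{-n}\log\|F^n\|$ is continuous on $\C^2\setminus\{0\}$, and
\begin{equation}\label{green}
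G_f=\log\|\cdot\|+O(1),\qquad G_f(cZ)=G_f(Z)+\log|c|,\qquad G_f\circ F=d\,G_f.
\end{equation}
A holomorphic map $\varphi$ from a disc to $\bP^1$ has a holomorphic lift $\tilde\varphi$ to $\C^2\setminus\{0\}$. The measure of maximal entropy $\mu_f$ and its pullbacks are given by
\[
\varphi^*\mu_f=\tfrac1{2\pi}\Delta(G_f\circ\tilde\varphi).
\]
It is a probability measure with support $J_f$, and $f^*\mu_f=d\mu_f$. For injective $\varphi$ we have $\varphi^*\mu_f(A)=\mu_f(\varphi(A))$. All these measures have continuous local potentials. Hence they have no atoms, and their pullbacks vary continuously under locally uniform convergence of maps.

The next lemma is a case of \cite[Lemma~2.3]{DFG}. We prove it by normalizing lifts, as in \cite{Ueda}.

\begin{lemma}\label{compact}
Let $\mu\neq0$ be a positive measure with a continuous potential $u$ on a disc $D$. Let $H_n:D\to\bP^1$ be holomorphic maps with $H_n^*\mu_f=c_n\mu$, where $c_n\to c>0$. Then a subsequence converges locally uniformly to a non-constant map $H$ with $H^*\mu_f=c\mu$.
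\end{lemma}

\begin{proof}
The function $G_f\circ\tilde H_n-c_nu$ is harmonic. After multiplying $\tilde H_n$ by a nowhere vanishing holomorphic function, we may assume that it is zero. By \eqref{green}, the functions $\log\|\tilde H_n\|$ are then locally uniformly bounded. Montel's theorem gives a limit $\tilde H:D\to\C^2\setminus\{0\}$ with $G_f\circ\tilde H=cu$. So $H^*\mu_f=c\mu\ne0$, and $H$ is not constant.
\end{proof}

\subsection{The two measures on the curve}

Let $f_1,f_2,C$ be as in Theorem~\ref{main}. Let $X$ be the normalization of $C$, and let $x_i:X\to\bP^1$ be the coordinate functions, of degrees $e_i\geq1$. We write $\mu_i=\mu_{f_i}$ and define probability measures on $X$ by
\[
\tilde\mu_i=\frac1{e_i}\,x_i^*\mu_i\qquad(i=1,2).
\]

\section{Heights, determinants and equidistribution}\label{equi}

\subsection{Heights over a finitely generated field}\label{heights}

Let $K\subset\C$ be a finite extension of $K_0=\Q(t_1,\dots,t_s)$, where $s\ge0$ and the $t_j$ are algebraically independent. Let $\Kbar$ be its algebraic closure in $\C$. As in \cite[Section~1]{BPS}, we equip $K_0$ with a measure space $\Omega=\Omega_\infty\sqcup\Omega_0$ of absolute values.
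\begin{itemize}
\item $\Omega_\infty$ is the set of points $\theta$ of the unit torus in $\C^s$ with algebraically independent coordinates. It has full Haar measure $1$, and it is a single point if $s=0$. We put $|a|_\theta=|a(\theta)|$.
\item $\Omega_0$ is the set of irreducible elements $q$ of $\Z[t_1,\dots,t_s]$ up to sign, prime numbers included, with counting measure. We put $|a|_q=M(q)^{-\ord_q(a)}$, where $M(q)=\exp\int\log|q(\theta)|\,d\theta\ge1$ is the Mahler measure. This absolute value is ultrametric, and may be trivial.
\end{itemize}
The product formula $\int_\Omega\log|a|_v\,dv=0$ holds for $a=q$ by definition, and so for all $a\in K_0^*$ by unique factorization.

Extend each $|\cdot|_v$ to $\Kbar$. For $\theta\in\Omega_\infty$, the extension is given by an embedding $\iota_\theta:\Kbar\to\C$. On $\Kbar^N$, let $\|\cdot\|_v$ be the Euclidean norm if $v\in\Omega_\infty$ and the maximum norm otherwise. For nonzero $Z\in\Kbar^N$, put
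\[
h(Z)=\int_\Omega\Av_\sigma\log\|\sigma Z\|_v\,dv.
\]
Here $\Av_\sigma$ is the average over $\Gal(E/K_0)$, for any finite Galois extension $E/K_0$ containing $K$ and the coordinates involved. The integrand does not depend on $E$ or on the chosen extension of $v$. On $\Omega_\infty$ it is continuous in $\theta$, by continuity of simple roots. It is integrable, since the conjugates of each nonzero coordinate, and of its inverse, are bounded in terms of the coefficients of their minimal polynomials.

For $a\in\Kbar^*$, the product formula applied to the norm of $a$ gives
\begin{equation}\label{product}
\int_\Omega\Av_\sigma\log|\sigma a|_v\,dv=0.
\end{equation}
Thus $h$ is a well-defined nonnegative function on $\bP^{N-1}(\Kbar)$.

Let $f\in K(z)$ have degree $d\ge2$ and homogeneous lift $F$ over $K$. As in \cite[Theorem~3.11]{Silverman}, the triangle inequality and the Nullstellensatz bound $\bigl|\log\|\sigma(F(Z))\|_v-d\log\|\sigma Z\|_v\bigr|$ by an integrable function of $v$ alone. So $h\circ f=d\,h+O(1)$ on $\bP^1(\Kbar)$, and Tate's limit $\hhat_f=\lim d^{-n}h\circ f^n\ge0$ satisfies
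\begin{equation}\label{tate}
\hhat_f=h+O(1),\qquad \hhat_f\circ f=d\,\hhat_f.
\end{equation}
The preperiodic points of $f$ lie in $\bP^1(\Kbar)$, and $\hhat_f$ vanishes on them. For $s=0$, this is the usual canonical height.

\subsection{Points with a large determinant}

For $Z_1,\dots,Z_N\in\bP^{N-1}(\C)$, represented by arbitrary vectors, put
\[
\vol(Z_1,\dots,Z_N)=\frac{|\det(Z_1,\dots,Z_N)|}{\|Z_1\|\cdots\|Z_N\|},
\]
using the Euclidean norm. By Gram--Schmidt, this equals $\delta_1\cdots\delta_N$, where $\delta_j\le1$ is the distance from $Z_j/\|Z_j\|$ to the span of $Z_1,\dots,Z_{j-1}$. For points over $\Kbar$ and $v\in\Omega$, the same quotient defines $\vol_v$, which is also at most $1$.

\begin{lemma}\label{fekete}
Let $\mu$ be a probability measure on a compact Riemann surface $X$. For each $N$ in an infinite set of positive integers, let $\Psi:X\to\bP^{N-1}$ be a holomorphic map and let $P_1,\dots,P_N\in X$, all depending on $N$. Suppose that, as $N\to\infty$:
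\begin{enumerate}
\item[(i)] on each of a family of coordinate discs covering $X$, there are holomorphic lifts $\tilde\Psi$ such that $\frac1N\log\|\tilde\Psi\|$ converges uniformly to a function $u$ with $\frac1{2\pi}\Delta u=\mu$;
\item[(ii)] $\log\vol(\Psi(P_1),\dots,\Psi(P_N))=o(N^2)$.
\end{enumerate}
Then the uniform probability measures on $\{P_1,\dots,P_N\}$ converge weakly to $\mu$.
\end{lemma}

\begin{proof}
The $P_j$ are distinct by (ii). Passing to a subsequence, we may assume that the measures converge to a probability measure $m$. It suffices to show that $m\le\mu$ on each disc $D$ from (i).

Fix $a\in D\cap\supp m$. By (ii), we can choose positive integers $n=o(N)$ with $\log\vol=o(nN)$. Each neighbourhood of $a$ contains a positive proportion of the $P_j$, so we can renumber the points in such a way that the last $n$ of them tend to $a$. Among the last $n$ indices there is one, say $j$, with $\delta_j\ge\vol^{1/n}=e^{-o(N)}$.

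Choose a linear form $\ell$ of norm $1$ which vanishes at $\Psi(P_i)$ for all $i<j$ and satisfies $|\ell(\tilde\Psi(P_j))|=\delta_j\|\tilde\Psi(P_j)\|$. The holomorphic function $\varphi=\ell\circ\tilde\Psi$ satisfies
\[
\log|\varphi|\le Nu+o(N)\ \text{ on }D,\qquad \log|\varphi(P_j)|\ge Nu(P_j)-o(N).
\]
Write $B(z,\rho)$ for the closed disc, and fix $\rho$ with $B(a,\rho)\subset D$. Jensen's formula for $\varphi$ on $B(P_j,\rho)$ gives
\[
\frac1N\sum_{i<j,\ P_i\in D}\log^+\frac{\rho}{|P_i-P_j|}\le\frac1{2\pi}\int_0^{2\pi}u(P_j+\rho e^{\sqrt{-1}\,t})\,dt-u(P_j)+o(1).
\]
Now let $N\to\infty$, so that $j/N\to1$ and $P_j\to a$. On the left we truncate $\log^+$, pass to the limit, and remove the truncation by monotone convergence. On the right we use the continuity of $u$, and then Jensen's formula for $u$. The result is
\[
\int_D\log^+\frac\rho{|z-a|}\,dm(z)\le\int_D\log^+\frac\rho{|z-a|}\,d\mu(z)<\infty.
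\]
Equivalently, $\int_0^\rho m(B(a,t))\frac{dt}t\le\int_0^\rho\mu(B(a,t))\frac{dt}t<\infty$. This holds for all small $\rho$, so $a$ is the centre of arbitrarily small closed discs $B$ with $m(B)\le\mu(B)$.

By Vitali's covering theorem for Radon measures \cite[Theorem~2.8]{Mattila}, every open set $U\subset D$ is, up to an $m$-null set, a countable disjoint union of such discs contained in $U$. Hence $m(U)\le\mu(U)$, as required.
\end{proof}

\section{Equality of the two measures}\label{equal}

An automorphism $\iota$ of the field $\C$ acts on the coefficients of the triple $(f_1,f_2,C)$. We call the resulting triple a \emph{Galois conjugate}.

\begin{proposition}\label{equalprop}
Let $f_1,f_2,C$ be defined over a field $K$ as in Subsection~\ref{heights}. Suppose that, for each $\varepsilon>0$, infinitely many points of $C(\Kbar)$ satisfy $\hhat_{f_1}(x_1)+\hhat_{f_2}(x_2)<\varepsilon$. Then $\tilde\mu_1=\tilde\mu_2$ for some Galois conjugate of $(f_1,f_2,C)$.
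\end{proposition}

\begin{proof}
For $k\ge1$, put $N=e_1e_2d_1^kd_2^k$. Note that $d_1^k+d_2^k=o(N)$ as $k\to\infty$. Consider the $N$ functions
\begin{equation}\label{monomials}
x_1^a\;x_2^b\;\bigl(f_1^k(x_1)\bigr)^c,\qquad 0\le a<d_1^k,\quad 0\le b<e_1,\quad 0\le c<e_2d_2^k.
\end{equation}
The $x_2^b$ form a basis of $\C(X)$ over $\C(x_1)$, and the $x_1^a$ form a basis of $\C(x_1)$ over $\C(f_1^k(x_1))$. So the functions \eqref{monomials} are linearly independent over $\C$. They define a morphism $\Psi_1:C\to\bP^{N-1}$ under which every hyperplane has finite preimage. Exchanging the indices $1$ and $2$ gives a second morphism $\Psi_2$, with the same $N$.

Explicitly, let $Y_i$ be homogeneous coordinates of $x_i$, let $F_1$ lift $f_1$, and let $S_n(Y)$ be the vector of the $n$ monomials of degree $n-1$ in the two coordinates of $Y$. Then $\Psi_1$ lifts to
\[
\tilde\Psi_1=S_{d_1^k}(Y_1)\otimes S_{e_1}(Y_2)\otimes S_{e_2d_2^k}\bigl(F_1^k(Y_1)\bigr).
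\]
Our norms are multiplicative on tensor products, and they all satisfy
\[
2^{-n}\|Y\|^{n-1}\le\|S_n(Y)\|\le\|Y\|^{n-1}.
\]
This has two consequences. First, \eqref{green} gives $\log\|F_1^k(Y_1)\|=d_1^kG_{f_1}(Y_1)+O(1)$. For holomorphic lifts $Y_1,Y_2$ near a closed disc in $X$, we therefore have, uniformly on that disc,
\[
\frac1N\log\|\tilde\Psi_1\|=\frac1{e_1}G_{f_1}(Y_1)+O\Bigl(\frac{d_1^k+d_2^k}N\Bigr).
\]
So each $\Psi_i$ satisfies condition (i) of Lemma~\ref{fekete} for the measure $\tilde\mu_i$, and the same is true for every Galois conjugate of the triple. Second, if $P=(x_1,x_2)\in C(\Kbar)$ satisfies $\hhat_{f_1}(x_1)+\hhat_{f_2}(x_2)<1/N$, then \eqref{tate} gives
\begin{equation}\label{small}
h(\Psi_1(P))\le d_1^k\,h(x_1)+e_1h(x_2)+e_2d_2^k\,h(f_1^k(x_1))=O(d_1^k+d_2^k),
\end{equation}
and likewise for $\Psi_2$.

There are infinitely many such points $P$. We can therefore choose $P_1,\dots,P_N$ among them, one at a time, whose images are linearly independent under both $\Psi_1$ and $\Psi_2$. Put
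\[
W_k(v)=-\Av_\sigma\sum_{i=1}^2\log\vol_v\bigl(\sigma(\Psi_i(P_1)),\dots,\sigma(\Psi_i(P_N))\bigr)\ge0.
\]
The product formula \eqref{product} for the two nonzero determinants, together with \eqref{small}, gives
\[
\int_\Omega W_k(v)\,dv=\sum_{i=1}^2\sum_{j=1}^Nh(\Psi_i(P_j))=o(N^2).
\]
By Fatou's lemma, there is $\theta\in\Omega_\infty$ such that $W_k(\theta)=o(N^2)$ along a subsequence. For each $k$, choose $\sigma_k$ whose term in the average $W_k(\theta)$ is at most $W_k(\theta)$. The embeddings $\iota_\theta\circ\sigma_k$ agree on $K_0$, so along a further subsequence they agree on $K$. Since $K$ is finitely generated, their common restriction extends to an automorphism $\iota$ of $\C$.

The points $\iota_\theta\sigma_k(P_j)$ lie on the curve $C^\iota$; lift them to its normalization. They satisfy condition (ii) of Lemma~\ref{fekete} for both of the maps $\Psi_1,\Psi_2$ attached to $(f_1^\iota,f_2^\iota,C^\iota)$. So the uniform measures on these points converge to both of the measures $\tilde\mu_1,\tilde\mu_2$ of that triple.
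\end{proof}

\section{From equal measures to preperiodicity}\label{preperiodic}

This section is purely complex analytic. Its aim is the following result.

\begin{theorem}\label{rigidity}
If $f_1$ is not exceptional and $\tilde\mu_1=\tilde\mu_2$, then condition {\rm(b)} of Theorem~\ref{main} holds.
\end{theorem}

It rests on the fact that the identity is isolated among the local symmetries of the invariant measure.

\begin{proposition}\label{isolated}
Let $f$ be a non-exceptional rational function of degree $d\ge2$, and let $U\subset\bP^1$ be a disc meeting $J_f$. Let $\sigma_n:U\to\bP^1$ be holomorphic maps converging uniformly to the identity, with $\sigma_n^*\mu_f=c_n\mu_f$ on $U$ and $c_n\to1$. Then $\sigma_n$ is the identity for all large $n$.
\end{proposition}

\subsection{Proof of Proposition~\ref{isolated}}

Choose a free point $p\in U$, and let $r,\lambda,L$ be as in \eqref{poincare}. The measure $\nu=L^*\mu_f$ on $\C$ is locally finite and has no atoms, and $0\in\supp\nu$.

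A \emph{symmetry of ratio} $c>0$ is an injective holomorphic function $\tau$ on a domain in $\C$ such that $\tau^*\nu=c\nu$ there. Symmetries can be composed and inverted, and ratios multiply. There are two basic examples. Multiplication by $\lambda$ is a symmetry of ratio $d^r$. For each $w\in L^{-1}(p)$, the germ $\tau_w$ determined by
\[
\tau_w(0)=w,\qquad L\circ\tau_w=L
\]
is a symmetry of ratio $1$.

\begin{lemma}\label{fixed}
A symmetry $\tau$ fixing $0$ is linear. If its ratio is $1$, then $|\tau'(0)|=1$.
\end{lemma}

\begin{proof}
Suppose that a symmetry $\varphi$ of ratio $1$ maps an open set $W$ into itself, with $\varphi^n\to0$ locally uniformly. Then $\nu(A)=\nu(\varphi^n(A))\to0$ for every compact $A\subset W$, so $\nu(W)=0$. Since $0\in\supp\nu$, the origin cannot be an attracting fixed point of a symmetry of ratio $1$ or of its inverse. This proves the second assertion.

The commutator $\varphi(z)=\tau^{-1}(\lambda^{-1}\tau(\lambda z))$ has ratio $1$ and is tangent to the identity at $0$. If it were not the identity, its petals would be $\nu$-null and would cover a punctured neighbourhood of $0$, which is impossible. Hence $\tau(\lambda z)=\lambda\tau(z)$, and comparing Taylor coefficients shows that $\tau$ is linear.
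\end{proof}

Let $V$ be the group of all $v\in\C$ such that translation by $v$ preserves $\nu$. It is closed, and $\lambda V=V$. Its identity component $V^0$ is a real subspace, is open in $V$, and satisfies $\lambda V^0=V^0$. If $v\in V$, then $\lambda^{-n}v\in V^0$ for large $n$, so $V=V^0$. Thus $V$ is $\{0\}$, a real line, or $\C$. If it is a line, then $\lambda$ is real.

\begin{lemma}\label{zoom}
Let $s_n$ be symmetries on a fixed disc about $0$ which converge uniformly to the identity, with ratios tending to $1$ and $s_n(0)\ne0$. Then every limit point of $s_n(0)/|s_n(0)|$ lies in $V$. In particular, $V\neq\{0\}$.
\end{lemma}

\begin{proof}
We may assume that $s_n(0)/|s_n(0)|\to v$. Choose integers $k_n\to\infty$ with $1\le|\lambda^{k_n}s_n(0)|<|\lambda|$. Along a subsequence, $\lambda^{k_n}s_n(0)\to b\ne0$. The symmetries $\lambda^{k_n}s_n(\lambda^{-k_n}z)$ have the same ratios as the $s_n$, and their derivatives $s_n'(\lambda^{-k_n}z)$ tend to $1$ uniformly on compact subsets of $\C$. So they converge to $z+b$, and $b\in V$. If $V=\C$, we are done. Otherwise $\lambda$ is real, so $v$ is a real multiple of $b$.
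\end{proof}

\begin{lemma}\label{affine}
If $V\ne\{0\}$, then every symmetry $\tau$ on a disc $D$ centred at $0$ is affine.
\end{lemma}

\begin{proof}
Suppose first that $V$ is a line. Let $v\in V\cap D$ and $0\neq b\in V$. For large $n$, the maps
\[
s_n(z)=\tau^{-1}\bigl(\tau(z+v)+b/n\bigr)-v
\]
are symmetries of ratio $1$ on a fixed disc about $0$. They tend to the identity, and $n\,s_n(0)\to b/\tau'(v)$. Lemma~\ref{zoom} gives $b/\tau'(v)\in V$. Thus $\tau'$ is real on $V\cap D$. Integrating along $V$, we get $\tau(v)-\tau(0)\in V$ for all $v\in V\cap D$. This last assertion also holds, trivially, when $V=\C$.

In both cases, then, for $v\in V\cap D$ the germ
\[
z\longmapsto\tau^{-1}\bigl(\tau(z+v)-\tau(v)+\tau(0)\bigr)
\]
is a symmetry of ratio $1$ fixing $0$. By Lemma~\ref{fixed}, $|\tau'(v)|=|\tau'(0)|$. So $\tau'$ either has constant modulus on $D$, or is real and of constant modulus on a diameter of $D$. Either way, $\tau'$ is constant.
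\end{proof}

\begin{lemma}\label{ritt}
If every symmetry defined near $0$ is affine, then $f$ is exceptional.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of affine maps $\gamma$ with $L\circ\gamma=L$. Its translations form the discrete group $\Lambda$ of periods of $L$. Each $\tau_w$ belongs to $\Gamma$, so $\gamma\mapsto\gamma(0)$ is a bijection from $\Gamma$ to $L^{-1}(p)$. Take $w\ne0$ in $L^{-1}(p)$ and write $\tau_w(z)=az+w$. By \eqref{poincare}, the map $\lambda\tau_w(z/\lambda)=az+\lambda w$ also lies in $\Gamma$. Hence $(\lambda-1)w\in\Lambda$, and $\Lambda\ne\{0\}$.

The map $L$ takes the value $f(p)$ and is unramified over it. So there is a germ $A$ at $0$ with $L\circ A=f\circ L$. It is a symmetry of ratio $d$, and is therefore affine:
\[
f(L(z))=L(\alpha z+\beta).
\]
This identity and \eqref{poincare} give $\alpha\Lambda\subset\Lambda$ and $\lambda\Lambda\subset\Lambda$. If $\Lambda$ has rank $2$, then $f$ is a Latt\`es map.

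Otherwise, rescale $z$ so that $\Lambda=2\pi\sqrt{-1}\,\Z$. Then $\alpha,\lambda\in\Z$, and $L(z)=R(e^z)$ with $R$ meromorphic on $\C^*$ and
\begin{equation}\label{R}
f(R(\zeta))=R(e^\beta\zeta^\alpha),\qquad f^{2r}(R(\zeta))=R(\zeta^{\lambda^2}).
\end{equation}
The linear parts of the elements of $\Gamma$ preserve $\Lambda$, so they are $\pm1$. Thus $R$ takes the value $p$ exactly $[\Gamma:\Lambda]\le2$ times on $\C^*$, each time simply. By the second identity in \eqref{R}, it takes each of the $d^{2r}\ge4$ values in $f^{-2r}(p)$ only finitely often. Picard's great theorem shows that $R$ is rational. Since $f^{2r}$ is unramified at $p$, comparing local degrees at $0$ and $\infty$ in the same identity shows that $R(0)\neq p$ and $R(\infty)\ne p$. Hence $\deg R=[\Gamma:\Lambda]$.

If $\deg R=1$, then $f$ is conjugate to $e^\beta\zeta^\alpha$, and so to $\zeta^{\pm d}$. If $\deg R=2$, then $\Gamma$ contains a map $z\mapsto2c-z$, so $R(e^c\zeta)=M(\zeta+\zeta^{-1})$ for a M\"obius map $M$. The first identity in \eqref{R} becomes
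\[
(M^{-1}\circ f\circ M)(\zeta+\zeta^{-1})=\epsilon\zeta^\alpha+\epsilon^{-1}\zeta^{-\alpha}
\]
for some $\epsilon\in\C^*$. Invariance under $\zeta\mapsto\zeta^{-1}$ forces $\epsilon=\pm1$, so $f$ is conjugate to $\pm T_d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{isolated}]
Since $f$ is not exceptional, Lemmas~\ref{affine} and~\ref{ritt} give $V=\{0\}$. For large $n$, the maps $s_n=L^{-1}\circ\sigma_n\circ L$ are symmetries of ratio $c_n$ on a fixed disc $D$ about $0$, and they tend to the identity. By Lemma~\ref{zoom}, they fix $0$ for all large $n$. Then $s_n(z)=a_nz$ by Lemma~\ref{fixed}.

Choose $w\ne0$ in $L^{-1}(p)$, and $j$ so large that $\lambda^{-j}w\in D$. Put $\tau=\lambda^{-j}\tau_w$. The symmetries $\tau^{-1}\circ s_n\circ\tau$ also tend to the identity near $0$, so they too fix $0$ for all large $n$. Thus $s_n$ fixes $\lambda^{-j}w\neq0$, and $a_n=1$.
\end{proof}

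\subsection{Proof of Theorem~\ref{rigidity}}

Choose a free point $p$ of $f_1$, of period $r$, which is not a critical value of $x_1:X\to\bP^1$. On a small linearizing disc $D$ about $p$, let $\psi:D\to D$ be the inverse branch of $f_1^r$ fixing $p$, and let $\eta:D\to\bP^1$ be a branch of $x_2\circ x_1^{-1}$. The graph of $\eta$ lies in $C$, and the hypothesis gives $\eta^*\mu_2=(e_2/e_1)\mu_1$ on $D$.

Let $m_n$ be the least integer with $d_2^{m_n}\ge d_1^{rn}$, and put
\[
H_n=f_2^{m_n}\circ\eta\circ\psi^n:D\to\bP^1.
\]
The graph of $H_n$ lies in the irreducible curve $C_n=(f_1^{rn},f_2^{m_n})(C)$, and
\[
H_n^*\mu_2=c_n\mu_1,\qquad c_n=\frac{e_2}{e_1}\cdot\frac{d_2^{m_n}}{d_1^{rn}}\in\Bigl[\frac{e_2}{e_1},\frac{e_2d_2}{e_1}\Bigr].
\]
By Lemma~\ref{compact}, along a subsequence we have $c_n\to c>0$ and $H_n\to H$, where $H$ is non-constant and $H^*\mu_2=c\mu_1$. Since $J_{f_1}$ is perfect, $H$ is locally invertible at some point of $J_{f_1}\cap D$. On a small disc about that point, the maps $\sigma_n=H^{-1}\circ H_n$ converge uniformly to the identity and satisfy $\sigma_n^*\mu_1=(c_n/c)\mu_1$. By Proposition~\ref{isolated}, $H_n=H$ for all large $n$ in the subsequence.

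Take two such indices $n<n'$. Then $c_n=c_{n'}$, and $C_n=C_{n'}$ because both curves contain the graph of $H$. Put $\ell_1=r(n'-n)$ and $\ell_2=m_{n'}-m_n$. The first equality says that $d_1^{\ell_1}=d_2^{\ell_2}$; in particular, $\ell_2\ge1$. The second says that $\Phi=(f_1^{\ell_1},f_2^{\ell_2})$ maps $C_n$ onto itself. For large $j$, the curve
\[
\Phi^j(C)=(f_1^{j\ell_1-rn},f_2^{j\ell_2-m_n})(C_n)
\]
is the image of $C_n$ under a map commuting with $\Phi$, so it is also fixed by $\Phi$. Hence $C$ is preperiodic under $\Phi$. \qed

\section{Conclusion of the proof of Theorem~\ref{main}}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (b), and put $\Phi=(f_1^{\ell_1},f_2^{\ell_2})$. For this easy direction we argue as in \cite{GNY}. The union of the finitely many curves $\Phi^n(C)$ meets each vertical line in a finite set. So if $(x_1,x_2)\in C$ and $x_1$ is preperiodic for $f_1$, then the $\Phi$-orbit of $(x_1,x_2)$ is finite, and $x_2$ is preperiodic for $f_2$. As $f_1$ has infinitely many preperiodic points, (a) follows. If the data are defined over $\Qbar$, these points are algebraic and have canonical height $0$, which gives (c).

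Conversely, assume (a) or (c). In case (a), let $K$ be a finitely generated field of definition for $f_1,f_2,C$. In case (c), let $K$ be a number field of definition. In both cases Proposition~\ref{equalprop} applies, so $\tilde\mu_1=\tilde\mu_2$ for some Galois conjugate of $(f_1,f_2,C)$.

Condition (b) is invariant under automorphisms of $\C$. So is the property of being exceptional; for Latt\`es maps, this holds because $\C/\Lambda$ is an elliptic curve and the maps $A$ and $\Theta$ are morphisms. We may therefore replace the triple by this conjugate. After exchanging the factors if necessary, $f_1$ is not exceptional, and Theorem~\ref{rigidity} gives (b).
\end{proof}

\begin{thebibliography}{BBW11}

\bibitem[Bak06]{Baker} M.~Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006).

\bibitem[BBW11]{BBW} R.~Berman, S.~Boucksom and D.~Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. \textbf{207} (2011).

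\bibitem[BPS]{BPS} J.~I.~Burgos Gil, P.~Philippon and M.~Sombra, \emph{Height of varieties over finitely generated fields}, arXiv:1408.3222.

\bibitem[CL06]{CL} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006).

\bibitem[DFG]{DFG} R.~Dujardin, C.~Favre and T.~Gauthier, \emph{When do two rational functions have locally biholomorphic Julia sets?}, arXiv:2201.04116.

\bibitem[EvS11]{EvS} A.~Eremenko and S.~van Strien, \emph{Rational maps with real multipliers}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[GNY19]{GNY} D.~Ghioca, K.~D.~Nguyen and H.~Ye, \emph{The Dynamical Manin-Mumford Conjecture and the Dynamical Bogomolov Conjecture for split rational maps}, J. Eur. Math. Soc. \textbf{21} (2019); arXiv:1511.06081.

\bibitem[JX]{JX} Z.~Ji and J.~Xie, \emph{Local rigidity of Julia sets}, arXiv:2302.02562.

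\bibitem[Lev90]{Levin} G.~M.~Levin, \emph{Symmetries on Julia sets}, Mat. Zametki \textbf{48} (1990), no.~5.

\bibitem[LP97]{LP} G.~Levin and F.~Przytycki, \emph{When do two rational functions have the same Julia set?}, Proc. Amer. Math. Soc. \textbf{125} (1997).

\bibitem[Loo]{Looper} N.~R.~Looper, \emph{Arakelov--Green's functions for dynamical systems on projective varieties}, arXiv:2404.06981.

\bibitem[Mat95]{Mattila} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[MS]{MS} N.~M.~Mavraki and H.~Schmidt, \emph{On the dynamical Bogomolov conjecture for families of split rational maps}, arXiv:2201.10455.

\bibitem[MSW]{MSW} N.~M.~Mavraki, H.~Schmidt and R.~Wilms, \emph{Height coincidences in products of the projective line}, arXiv:2208.01597.

\bibitem[Mil06]{Milnor} J.~Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

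\bibitem[Mim13]{Mimar} A.~Mimar, \emph{On the preperiodic points of an endomorphism of $\bP^1\times\bP^1$ which lie on a curve}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[Mor00]{Moriwaki} A.~Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. \textbf{140} (2000).

\bibitem[Rit22]{Ritt} J.~F.~Ritt, \emph{Periodic functions with a multiplication theorem}, Trans. Amer. Math. Soc. \textbf{23} (1922).

\bibitem[Sib99]{Sibony} N.~Sibony, \emph{Dynamique des applications rationnelles de $\bP^k$}, Panor. Synth\`eses \textbf{8}, Soc. Math. France, 1999.

\bibitem[Sil07]{Silverman} J.~H.~Silverman, \emph{The arithmetic of dynamical systems}, Springer, 2007.

\bibitem[Ued94]{Ueda} T.~Ueda, \emph{Fatou sets in complex dynamics on projective spaces}, J. Math. Soc. Japan \textbf{46} (1994).

\bibitem[Yua08]{Yuan} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008).

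\bibitem[Zdu90]{Zdunik} A.~Zdunik, \emph{Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. \textbf{99} (1990).

\bibitem[Zha06]{Zhang} S.-W.~Zhang, \emph{Distributions in algebraic dynamics}, Surv. Differ. Geom. \textbf{10}, International Press, 2006.

\end{thebibliography}

\end{document}
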